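\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DS}{\mathrm{DS}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Luxemburg's problem in several variables]{Extreme points of joint majorisation orbits: Luxemburg's problem for complex functions, normal operators and commuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L51; 46L10; 46E30; 60E15}
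\keywords{Joint majorisation; extreme points; doubly stochastic maps; martingale couplings; finite von Neumann algebras}

\begin{abstract}
Dauitbek, Huang and Sukochev found the extreme points of the doubly stochastic orbit $\Omega(y)$ of one integrable self-adjoint operator affiliated with a finite von Neumann algebra. We let $y$ be an integrable commuting $n$-tuple and characterise the commuting tuples that are extreme in $\Omega(y)$. For complex functions and normal operators, and for absolutely continuous laws in any dimension, the criterion is that a family of convex sets forms a forest, together with a multiplicity condition. For bounded $y$ we characterise all extreme points, commuting or not: each is the image of $y$ under a unique doubly stochastic map, which is itself extreme. Examples with $n=3$ show that the hypotheses of these two criteria cannot be dropped.
\end{abstract}

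\maketitle

\section{Introduction}

Luxemburg \cite[Problem 1]{Lux} asked in 1967 for the extreme points of the set of functions majorised by a real integrable function $y$ on a finite measure space. On an atomless space they are the rearrangements of $y$, by a theorem of Ryff \cite{Ryff}. Dauitbek, Huang and Sukochev \cite{DHS} settled the general case, and did so in every von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. With $\lambda(\cdot)$ denoting the spectral scale, their answer reads as follows.
\begin{quote}
A self-adjoint $x\prec y$ is extreme exactly when $\lambda(x)$ agrees with $\lambda(y)$ outside a family of level intervals of $\lambda(x)$, on each of which $\lambda(x)$ is the mean of $\lambda(y)$ and the corresponding spectral projection of $x$ is an atom of $\cM$.
\end{quote}
Huang and Sukochev \cite{HS} extended this to infinite traces. All these results concern a single self-adjoint operator and depend on the order of the real line.

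The question makes equal sense for complex functions, normal operators and commuting tuples, whose majorisation is studied in \cite{Hiai,AM}. For finitely many points of $\R^n$ it leads to the gravity polytopes of Brieden and Gritzmann \cite{BG}, whose vertices are related to power diagrams. The purpose of this paper is to treat arbitrary laws and arbitrary $(\cM,\tau)$.

Let $y=(y_1,\dots,y_n)$ be a commuting tuple in $L_1(\cM,\tau)_h$, with joint spectral measure $E^y$ and law $\nu=\tau\circ E^y$. A linear map is \emph{doubly stochastic} if it is positive, unital and trace preserving. Put
\[
\Omega(y)=\{(Ty_1,\dots,Ty_n):\ T\colon\cM\to\cM\text{ is doubly stochastic}\}.
\]
A commuting tuple $x$, with law $\mu$, belongs to $\Omega(y)$ if and only if $\tau(\varphi(x))\le\tau(\varphi(y))$ for all convex $\varphi\colon\R^n\to\R$. We then write $x\prec y$. For $n=1$ this is the Hardy--Littlewood--P\'olya order, and $n=2$ is the case of normal operators.

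Let $\Pi(\mu,\nu)$ be the set of probability measures $\pi(ds,dz)=\mu(ds)\pi_s(dz)$ with marginals $\mu,\nu$. Such a $\pi$ is a \emph{martingale coupling} if $\pi_s$ has mean $s$ for $\mu$-almost every $s$. The \emph{moving set} $N$ is the $\mu$-essential union of the sets $\{s:\pi_s\ne\delta_s\}$ over all martingale couplings. It consists of the values of $x$ that can arise as proper averages of values of $y$.

The following notion records where the majorisation inequalities are almost equalities. A \emph{defect} is a nonnegative function on $\R^n\times\R^n$ of the form
\[
D(s,z)=\varphi(z)+u(s)-g(s)\cdot z,
\]
where $\varphi$ is convex and Lipschitz and $u,g$ are bounded Borel functions. Its \emph{slope} is $g$, and its \emph{cost} is
\[
\cost(D)=\tau\big(\varphi(y)+u(x)-g(x)\cdot x\big)\ge0 .
\]
A \emph{contact set} is a set $\Gamma=\{(s,z):\sum_kD_k(s,z)<\infty\}$, where $(D_k)$ is a sequence of defects with summable costs. Its sections $\Gamma_s=\{z:(s,z)\in\Gamma\}$ are convex. We call $\Gamma$ a \emph{forest} if it has no cycle. Here a cycle consists of distinct $s_1,\dots,s_m$ and distinct $z_1,\dots,z_m$, $m\ge2$, such that $z_i,z_{i+1}\in\Gamma_{s_i}$ for all $i$, where $z_{m+1}=z_1$.

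Consider the following conditions. The last three depend only on $\mu$ and $\nu$.
\begin{enumerate}
\item[(M)] For $p=E^x(N)$, the algebra $W^*(x)p$ is maximal abelian in $p\cM p$.
\item[(F)] Some contact set is a forest.
\item[(R)] For every bounded Borel $g\colon\R^n\to\R^n$ and every $\varepsilon>0$, there are two defects of cost less than $\varepsilon$ whose slopes differ by $g$.
\item[(U)] There is only one martingale coupling $\pi$, and it is an extreme point of $\Pi(\mu,\nu)$.
\end{enumerate}
By \cite{Douglas,Lind}, the second half of (U) means that the functions $u(s)+v(z)$ are dense in $L_1(\pi)$. Our main result is the following. Its case $n=1$ is \cite[Theorem 1.1]{DHS}; see Remark \ref{r:one}.

\begin{thm}\label{t:main}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $x\prec y$ be commuting $n$-tuples in $L_1(\cM,\tau)_h$.
\begin{enumerate}[\rm(i)]
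\item $x$ is an extreme point of $\Omega(y)$ if and only if {\rm(M)} and {\rm(R)} hold.
\item One always has {\rm(U)} $\Rightarrow$ {\rm(R)} $\Rightarrow$ {\rm(F)}.
\item Suppose that $n\le2$, or that $\nu$ is absolutely continuous with respect to Lebesgue measure. Then {\rm(F)} $\Rightarrow$ {\rm(U)}. Hence $x$ is extreme if and only if {\rm(M)} holds and some contact set is a forest.
\end{enumerate}
\end{thm}

In particular, Luxemburg's problem for complex functions has the following answer.

\begin{cor}\label{c:complex}
Let $x\prec y$ be complex integrable functions on a probability space. Then $x$ is an extreme point of $\Omega(y)$ if and only if some contact set is a forest and every measurable subset of $x^{-1}(N)$ has the form $x^{-1}(B)$, with $B$ Borel, up to a null set.
\end{cor}

When $\cM$ is noncommutative, $\Omega(y)$ may also contain noncommuting tuples. The next theorem covers them.

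\begin{thm}\label{t:bdd}
Let $y$ be a commuting $n$-tuple in $\cM_h$ and let $x\in\Omega(y)$. Then $x$ is extreme if and only if exactly one doubly stochastic map $T\colon W^*(y)\to\cM$ sends $y$ to $x$, and this map is extreme among all doubly stochastic maps $W^*(y)\to\cM$. For commuting $x$, this is equivalent to {\rm(M)} and {\rm(U)}.
\end{thm}

One would like to replace (R) by (F) or by (U) with no hypothesis on $y$. Neither replacement is possible once $n\ge3$.

\begin{thm}\label{t:sharp}
Let $n\ge3$ and $\cM=L_\infty(0,1)$.
\begin{enumerate}[\rm(i)]
\item There are bounded $x\prec y$ satisfying {\rm(M)} and {\rm(F)} such that $x$ is not extreme in $\Omega(y)$.
\item There are an integrable $y$ and an extreme point $x$ of $\Omega(y)$ whose laws have more than one martingale coupling. In particular, Theorem \ref{t:bdd} fails for unbounded $y$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:ex}
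Three new phenomena already occur for $n=2$. Write $\zeta=e^{2\pi i/3}$.

(a) Ryff's theorem fails. Let $y$ be a function on $(0,1)$ that is uniformly distributed on the unit square, and let $x(t)=t+i/2$. With $\varphi(z)=(1+z_1^2)^{1/2}$, the defect
\[
D(s,z)=\varphi(z)-\varphi(s)-\nabla\varphi(s)\cdot(z-s)+1_{\{s_2\ne1/2\}}
\]
has cost zero. The constant sequence $D_k=D$ gives a contact set whose nonempty sections are disjoint vertical lines. Thus $x$ is extreme, although it is not a rearrangement of $y$.

(b) Cycles matter. On three equal atoms let $y=(1,\zeta,\zeta^2)$ and $x=-y/2$. Then (M) holds and the martingale coupling is unique. However, the sides of the triangle form a cycle, and $x$ is the mean of two permutations of $y$.

(c) The orbit of a unitary can have a nilpotent extreme point. Let $y\in M_2\otimes M_3$ be unitary with eigenvalues $1,\zeta,\zeta^2$, each of multiplicity two, and let $x=e_{12}\otimes1$. The only doubly stochastic map on $W^*(y)$ with $Ty=x$ sends $E^y\{\zeta^k\}$ to $(1+\zeta^{-k}x+\zeta^kx^*)/3=\frac23p_k\otimes1$, where $p_0,p_1,p_2$ are linearly independent rank one projections. If $T\pm S$ are doubly stochastic, then $S(E^y\{\zeta^k\})=p_k\otimes b_k$ and $\sum p_k\otimes b_k=0$, so $S=0$. Hence $x$ is extreme by Theorem \ref{t:bdd}.
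\end{rmk}

We close with some comments on related work. Contact sets are a variant of the convex pavings used in martingale transport \cite{GKL,DT,OS}. Acyclicity is a classical necessary condition for a coupling to be extreme, and it is not sufficient in general; see \cite{HW}. The papers \cite{KMSW,Wang} study the extreme points of the set of \emph{laws} below $\nu$ in the convex order. There one averages measures rather than functions, and the answer is different even for $n=1$.

We do not treat infinite traces, nor noncommuting extreme points when $y$ is unbounded. Our proofs do not use the results of \cite{DHS,HS}.

\section{Preliminaries}

Let $\DS(\nu,\cM)$ be the set of positive unital maps $T\colon L_\infty(\nu)\to\cM$ with $\tau(Tf)=\int f\,d\nu$. These maps are normal and completely positive, and they extend continuously to $L_1(\nu)$. We write $T(z)=(T(z_1),\dots,T(z_n))$, where $z_j$ are the coordinate functions. Since $W^*(y)\cong L_\infty(\nu)$ is the range of a trace preserving conditional expectation,
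\[
\Omega(y)=\{T(z):T\in\DS(\nu,\cM)\}.
\]

For a commuting tuple $x$ put $\cA=W^*(x)\cong L_\infty(\mu)$, and let $E_\cA$ be the trace preserving conditional expectation onto $\cA$. Each $T\in\DS(\nu,\cM)$ determines a coupling $\pi^T\in\Pi(\mu,\nu)$ by
\[
\int a(s)f(z)\,d\pi^T=\tau(a(x)T(f)).
\]
The map $T\mapsto\pi^T$ is an affine bijection of $\DS(\nu,\cA)$ onto $\Pi(\mu,\nu)$. Put $b_\pi(s)=\int z\,d\pi_s(z)$. Then $E_\cA T(z)=b_{\pi^T}(x)$, and $\pi$ is a martingale coupling exactly when $b_\pi=\id$.

By Strassen's theorem \cite{Strassen}, a martingale coupling exists if and only if $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi$. This justifies the description of $x\prec y$ given above. A countable convex combination of martingale couplings gives a single one with $\pi_s\ne\delta_s$ for almost every $s\in N$.

The set $\Pi(\mu,\nu)$ is weakly compact. As the marginals are fixed, $\pi\mapsto\int g(s)\cdot z\,d\pi$ is continuous on it for every bounded Borel $g$. Therefore
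\[
\Omega_\mu=\{b_\pi:\pi\in\Pi(\mu,\nu)\}
\]
is a weakly compact convex subset of $L_1(\mu;\R^n)$. Write $\langle g,b\rangle=\int g\cdot b\,d\mu$. Kantorovich duality \cite[Theorem 5.10]{Villani} gives, for bounded Borel $g$,
\begin{equation}\label{e:dual}
\inf\{\cost(D):D\text{ is a defect with slope }g\}=\max_{b\in\Omega_\mu}\langle g,b-\id\rangle .
\end{equation}
The regularity required of a defect causes no loss here. If $g$ takes finitely many values $g_i$, one may take $\varphi(z)=\max_i(g_i\cdot z-u_i)$ and $u=u_i$ on $\{g=g_i\}$. In general, approximate $g$ uniformly within $\varepsilon$ by such a function and add $\varepsilon|z|$ to $\varphi$.

For every defect $D$ and every martingale coupling $\pi$,
\begin{equation}\label{e:cost}
\int D\,d\pi=\cost(D).
\end{equation}
Sums of defects are defects. Taking the sum and the difference of the two defects in (R), we see that (R) provides, for each bounded Borel $g$ and $\varepsilon>0$, a defect $D$ and real Borel functions $u,v$ such that
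\begin{equation}\label{e:cert}
|g(s)\cdot z-u(s)-v(z)|\le D(s,z)\quad\text{for all }s,z,\qquad \cost(D)<\varepsilon .
\end{equation}

We shall use three classical facts.
\begin{enumerate}[(a)]
\item A family of pairwise disjoint triods in the plane is countable \cite{Moore}. For us a triod is a union of three segments that have one common endpoint and are otherwise disjoint.
\item If $F\colon\R\to\R$ is continuous and of bounded variation, then $\int\#(B\cap F^{-1}(r))\,dr=|dF|(B)$ for every Borel set $B$. This is Banach's indicatrix formula; see \cite[2.10.13]{Federer}.
\item If $C\subset\R^n$ is a convex body with centroid $c$ and $w\in C$, then $c-(w-c)/n\in C$.
\end{enumerate}

\section{Some technical results}

Up to and including Proposition \ref{p:ac}, we fix commuting tuples $x\prec y$ with laws $\mu,\nu$.

\begin{lem}\label{l:R}
Condition {\rm(R)} holds if and only if $\id$ is an extreme point of $\Omega_\mu$.
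\end{lem}

\begin{proof}
By \eqref{e:dual}, the infimum of the total cost of two defects whose slopes differ by $g$ is
\[
\inf_{g'}\ \max_{b,b'\in\Omega_\mu}\big(\langle g+g',b-\id\rangle+\langle g',b'-\id\rangle\big).
\]
The expression is affine in $g'$, and affine and continuous on the compact convex set $\Omega_\mu\times\Omega_\mu$. By the minimax theorem, the infimum equals
\[
\max\{\langle g,b-\id\rangle:\ b,b'\in\Omega_\mu,\ b+b'=2\,\id\}.
\]
This vanishes for every $g$ exactly when $\id$ is extreme.
\end{proof}

The next lemma rules out noncommutative perturbations.

\begin{lem}\label{l:range}
Assume {\rm(R)} and {\rm(M)}. If $T\in\DS(\nu,\cM)$ and $\pi=\pi^T$ is a martingale coupling, then $T$ takes values in $\cA$.
\end{lem}

\begin{proof}
Let $\cM$ act on $L_2(\cM,\tau)$, and let $T(f)=V^*\rho(f)V$ be a Stinespring dilation, with $V$ an isometry. For a finite sum $F(s,z)=\sum_ia_i(s)f_i(z)$ of products of bounded Borel functions, and $b\in\cM$, put
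\[
[F,b]=\sum_i\rho(f_i)V(a_i(x)b).
\]
The operator $c=\sum_{i,j}a_j(x)^*T(\bar f_jf_i)a_i(x)$ is positive and $\tau(c)=\int|F|^2d\pi$. Hence
\begin{equation}\label{e:L2}
\|[F,b]\|=\tau(b^*cb)^{1/2}\le\|b\|_\infty\|F\|_{L_2(\pi)}.
\end{equation}

Fix $\xi\in\R^n$ and a Borel set $S\subset\R^n$. Put $e=E^x(S)$ and $\chi(z)=\exp(i\xi\cdot z)$. By \eqref{e:cost} and \eqref{e:cert}, there are real $u_k,v_k$ with $u_k(s)+v_k(z)\to1_S(s)\,\xi\cdot z$ in $L_1(\pi)$. Consequently, in $L_2(\pi)$,
\begin{align*}
F_k&:=1_S(s)\exp(iu_k(s))\exp(iv_k(z))\longrightarrow1_S(s)\chi(z),\\
G_k&:=1_{S^c}(s)\exp(iu_k(s))\exp(iv_k(z))\longrightarrow1_{S^c}(s).
\end{align*}
Let $w_k=\exp(iu_k(x))$. Since $\rho(\exp(iv_k))V$ is an isometry,
\[
\langle[F_k,b],[G_k,1]\rangle=\tau(w_k^*e^\perp ew_kb)=0 .
\]
Passing to the limit by \eqref{e:L2}, we get $\tau(e^\perp T(\chi)eb)=0$ for all $b$. Thus $e^\perp T(\chi)e=0$ for every projection $e\in\cA$, and so $T(\chi)$ commutes with $\cA$. The characters $\chi$ span a weak$^*$ dense subspace of $L_\infty(\nu)$. Hence every $T(f)$ commutes with $\cA$, and (M) gives $T(f)p\in\cA p$.

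Finally, for bounded Borel $f$, the function $F=1_{N^c}(s)(f(z)-f(s))$ vanishes $\pi$-almost everywhere. Applying $V^*$ to $[F,1]=0$ gives $T(f)p^\perp=f(x)p^\perp\in\cA$.
\end{proof}

We turn to the geometry of contact sets.

\begin{lem}\label{l:contact}
Let $\Gamma$ be a contact set. Every martingale coupling is carried by $\Gamma$, and $s\in\Gamma_s$ for $\mu$-almost every $s$. For all $s,s'$, the set $\Gamma_s\cap\Gamma_{s'}$ is a face of $\Gamma_s$. If $\Gamma$ is a forest and $s\ne s'$, then $\Gamma_s$ and $\Gamma_{s'}$ share at most one point, and this point is extreme in both.
\end{lem}

\begin{proof}
The first two assertions follow from \eqref{e:cost} and from $\int D(s,s)\,d\mu\le\cost(D)$. Let $z=ta+(1-t)b\in\Gamma_{s'}$, where $a,b\in\Gamma_s$ and $0<t<1$. Since $D_k(s,\cdot)-D_k(s',\cdot)$ is affine and $D_k(s,z)\ge0$,
\[
tD_k(s',a)+(1-t)D_k(s',b)\le D_k(s',z)+tD_k(s,a)+(1-t)D_k(s,b).
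\]
Summing over $k$ gives $a,b\in\Gamma_{s'}$, which proves the face property. Two common points of $\Gamma_s$ and $\Gamma_{s'}$ would form a cycle with $m=2$.
\end{proof}

A forest can contain infinite paths, and mass might circulate along them. In the plane this is excluded by an argument in the spirit of the Poincar\'e--Bendixson theorem.

\begin{prop}\label{p:plane}
Let $n\le2$ and let the contact set $\Gamma$ be a forest. Then $\Gamma$ carries at most one element of $\Pi(\mu,\nu)$.
\end{prop}

\begin{proof}
We regard the sections as subsets of $\R^2$. Suppose that $\sigma\ne0$ is the difference of two couplings carried by $\Gamma$. Its positive and negative parts $\sigma_\pm$ have the same marginals and are carried by disjoint Borel sets $\Gamma^\pm\subset\Gamma$. Normalise them to be probability measures. Disintegrating $\sigma_-$ over $z$ and $\sigma_+$ over $s$, we obtain a stationary Markov chain $(z_k,s_k)_{k\in\mathbb Z}$ in which $(s_k,z_k)$ has law $\sigma_-$ and $(s_k,z_{k+1})$ has law $\sigma_+$. We discard shift invariant null sets of trajectories as we go.

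\emph{Step 1. The trajectories are disjoint polygonal lines.}
We have $(s_k,z_k)\in\Gamma^-$ and $(s_k,z_{k+1})\in\Gamma^+$, so $z_k\ne z_{k+1}$ and $s_k\ne s_{k+1}$. A walk without backtracking in a forest never revisits a vertex. Thus the $z_k$ are distinct, and so are the $s_k$. By Poincar\'e recurrence, the laws of $z_0$ and $s_0$ have no atoms.

By Lemma \ref{l:contact}, only countably many sections have interior points in $\R^2$. So we may assume that each $\Gamma_{s_k}$ lies in a line. Both $z_k$ and $z_{k+1}$ also belong to other sections, so they are extreme in $\Gamma_{s_k}$. Hence $\Gamma_{s_k}=[z_k,z_{k+1}]$.

Call a section an \emph{edge} if it is a nondegenerate compact segment. Different edges meet only at common endpoints. If three edges end at a point, their initial thirds form a triod, and the triods obtained at different points are disjoint. There are therefore only countably many such points. So we may assume that exactly two edges end at each $z_k$.

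The direction in which an edge is traversed is fixed by $\Gamma^\pm$. It follows that each trajectory traces a simple polygonal line, and that two trajectories whose lines meet differ by a shift.

\emph{Step 2. A return map.}
Choose a line $L$ that almost surely contains no $z_k$ and that separates $z_0$ from $z_1$ with positive probability. A suitable horizontal or vertical line will do. Identify $L$ with the real axis.

By Step 1, the point $[z_0,z_1]\cap L$ is an injective Borel function of the trajectory on the event that this point exists. Let $\Lambda\subset L$ be its range and $\theta$ the image measure, which is nonzero, finite and atomless. The first return map to this event becomes a $\theta$-preserving bijection $R$ of $\Lambda$, sending each crossing to the next one. All its orbits are infinite. It interchanges the set $\Lambda_+$ of upward crossings and the set $\Lambda_-$ of downward crossings. Put
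\[
F(t)=\theta(\Lambda_+\cap(-\infty,t])-\theta(\Lambda_-\cap(-\infty,t]).
\]
This function is continuous and $|dF|=\theta$.

\emph{Step 3. The function $F$ is invariant.}
The arcs from $t$ to $Rt$, for $t\in\Lambda_+$, are pairwise disjoint and lie in the upper half-plane. Fix $t\in\Lambda_+$, and let $J$ be the open interval between $t$ and $Rt$. By the Jordan curve theorem, each of the other arcs has both or neither of its endpoints in $J$. Thus $R(\Lambda_+\cap J)=\Lambda_-\cap J$, which gives $F(Rt)=F(t)$. The lower half-plane gives the same conclusion for $t\in\Lambda_-$.

Every point of $\Lambda$ therefore lies in an infinite level set of $F$. By the indicatrix formula with $B=\R$, the values with infinite level sets lie in a Borel set $Z$ of Lebesgue measure zero. The same formula with $B=F^{-1}(Z)$ gives $\theta(\Lambda)=0$, a contradiction.
\end{proof}

For absolutely continuous laws we adapt the cap covering method of Ewald, Larman and Rogers \cite{ELR}. Compare Larman's theorem \cite{Larman} on the relative boundaries of the faces of a convex body.

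\begin{lem}\label{l:cover}
There is $K=K(n)$ with the following property. Let $Q\subset\R^n$ be a closed ball, let $\varphi\colon\R^n\to\R$ be convex, and let $r>0$. For affine $\ell\le\varphi$ put $S_\ell(t)=\{z\in Q:\varphi(z)-\ell(z)\le t\}$. Then there are countably many convex bodies $C_i$ with $\sum_i\vol C_i\le K\vol Q$ such that, whenever $S_\ell(r)\ne\emptyset$,
\[
S_\ell(r)\subset C_i\subset S_\ell(Kr)\quad\text{for some }i.
\]
\end{lem}

\begin{proof}
We may take $r=1$ and consider only those $\ell$ with $S_\ell(1)\ne\emptyset$. Then $S_\ell(2)$ is a convex body. Let $c_\ell$ be its centroid, and call $S_\ell^*=(c_\ell+S_\ell(2))/2$ its core. By fact (c), an affine function $A$ that is nonnegative on $S_\ell(2)$ satisfies
\begin{equation}\label{e:harnack}
A(w)\le(n+1)A(c_\ell)\le2(n+1)A(a),\qquad w\in S_\ell(2),\ a\in S^*_\ell .
\end{equation}

Choose a maximal family $(\ell_i)$ with disjoint cores; it is countable. Put $k=8(n+1)$ and $C_i=S_{\ell_i}(k)$, and pick $a_i\in S_{\ell_i}(1)$. By convexity,
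\begin{equation}\label{e:shrink}
a_i+(C_i-a_i)/k\subset S_{\ell_i}(2).
\end{equation}
Hence $\sum\vol C_i\le(2k)^n\sum\vol S_{\ell_i}^*\le(2k)^n\vol Q$.

Given $\ell$, choose $i$ and $a\in S_\ell^*\cap S_{\ell_i}^*$. The function $A=2+\ell-\ell_i$ satisfies $A\ge\varphi-\ell_i\ge0$ on $S_\ell(2)$, and $A(a)\le4$. So \eqref{e:harnack} gives $S_\ell(2)\subset C_i$. By symmetry $S_{\ell_i}(2)\subset S_\ell(k)$, and thus $|\ell-\ell_i|\le k$ on $S_{\ell_i}(2)$. By \eqref{e:shrink}, $|\ell-\ell_i|\le2k^2$ on $C_i$. Therefore $C_i\subset S_\ell(k+2k^2)$.
\end{proof}

\begin{prop}\label{p:ac}
Let $\nu$ be absolutely continuous and let the contact set $\Gamma$ be a forest. Then $\Gamma$ carries at most one element of $\Pi(\mu,\nu)$.
\end{prop}

\begin{proof}
Write $\sum_{k\le m}D_k(s,z)=\varphi_m(z)-\ell_{m,s}(z)$, with $\varphi_m$ convex and $\ell_{m,s}$ affine. Fix a ball $Q$ of integer radius about the origin, an integer $r\ge1$, and $\delta\in\{\frac12,\frac13,\dots\}$. Apply Lemma \ref{l:cover} to $\varphi_m$, denote the centroid of $C_i$ by $c_i$, and put
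\[
B_m(Q,r,\delta)=\bigcup_i\Big(C_i\setminus\big((1-\delta)C_i+\delta c_i\big)\Big).
\]
This set has volume at most $n\delta K\vol Q$. By Fatou's lemma,
\[
Z=\bigcup_{Q,r}\ \bigcap_\delta\ \liminf_{m\to\infty}B_m(Q,r,\delta)
\]
is Lebesgue null.

We claim that every $z\in\Gamma_s\setminus Z$ is a relative interior point of $\Gamma_s$. Let $w\in\Gamma_s$. Choose $Q$ containing $z$ and $w$, and $r$ exceeding $\sum_kD_k(s,z)$ and $\sum_kD_k(s,w)$. There is $\delta$ such that $z\notin B_m(Q,r,\delta)$ for infinitely many $m$. For each such $m$, some $C_i$ contains $z$ and $w$ and satisfies $\varphi_m-\ell_{m,s}\le Kr$ on $C_i$. Moreover $z\in(1-\delta)C_i+\delta c_i$.

By fact (c), $c_i\in(w+nC_i)/(n+1)$. Hence $z=tw+(1-t)z'$ with $t=\delta/(n+1)$ and $z'\in C_i$. The point $z'$ does not depend on $m$, so $\sum_kD_k(s,z')\le Kr$ and $z'\in\Gamma_s$. Thus every segment of $\Gamma_s$ ending at $z$ can be prolonged beyond $z$, which proves the claim.

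Let $G=\{s:s\in\Gamma_s\}$. Suppose that $z\notin Z$ lies in $\Gamma_s\cap\Gamma_{s'}$ for distinct $s,s'\in G$. Then $z$ is both an extreme point and a relative interior point of each section. So $\Gamma_s=\Gamma_{s'}=\{z\}$ and $s=z=s'$, which is absurd. A coupling carried by $\Gamma$ is carried by $\Gamma\cap(G\times Z^c)$, and on this set $z$ determines $s$. It is therefore determined by $\nu$.
\end{proof}

The rest of this section prepares the examples. We encode a planar measure on a saddle surface in $\R^3$. A related passage from an extreme coupling to a unique martingale coupling appears in \cite[Section 11.3]{Ercan}.

Let $\gamma$ be a probability measure on $\R^2$, with coordinates $(a,b)$, that has finite second moments and atomless marginals $\gamma_1,\gamma_2$. Put
\[
H(\gamma)=\{h\in L_\infty(\gamma;\R):\ \E[h\mid a]=\E[h\mid b]=0\},\qquad\iota(a,b)=(a,b,b^2-a^2).
\]
Give $X=\R\times\{1,2\}$ the measure $\mathsf m=\frac12(\gamma_1\otimes\delta_1+\gamma_2\otimes\delta_2)$. This space is isomorphic to $(0,1)$, so there is $y\in L_1(X;\R^3)$ with law $\nu=\iota_*\gamma$. Define
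\[
x(a,1)=\E[\iota\mid a],\qquad x(b,2)=\E[\iota\mid b].
\]

\begin{lem}\label{l:saddle}
We have $x\prec y$. The point $x$ is extreme in $\Omega(y)$ if and only if every $h\in H(\gamma)$ satisfies
\begin{equation}\label{e:star}
\E[hb^j\mid a]=\E[ha^j\mid b]=0,\qquad j=1,2.
\end{equation}
If this holds and $H(\gamma)\ne\{0\}$, then more than one $T\in\DS(\nu,L_\infty(X))$ has $T(z)=x$.
\end{lem}

\begin{proof}
Identify $\DS(\nu,L_\infty(X))$ with the set of couplings of $\mathsf m$ and $\nu$. For $h\in H(\gamma)$ with $|h|\le1$, let $\pi^h$ be the sum of the image of $\frac12(1+h)\gamma$ under $(a,b)\mapsto((a,1),\iota(a,b))$ and the image of $\frac12(1-h)\gamma$ under $(a,b)\mapsto((b,2),\iota(a,b))$. The measures $\pi^h$ are distinct, and they are exactly the couplings carried by
\[
\Delta=\{((t,j),z):z_j=t\}.
\]
Let $x^h\in\Omega(y)$ correspond to $\pi^h$. Then $x=x^0=(x^h+x^{-h})/2$, and $x^h=x$ exactly when \eqref{e:star} holds. This proves everything except the sufficiency of \eqref{e:star}.

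Put $\ell_{(t,1)}(z)=2tz_1-t^2+z_3$ and $\ell_{(t,2)}(z)=2tz_2-t^2$. Then
\begin{equation}\label{e:square}
z_2^2-\ell_{(t,j)}(z)=(z_j-t)^2,\qquad z\in\iota(\R^2).
\end{equation}
The integral of the left side against a coupling depends only on the marginals and on the corresponding point of $\Omega(y)$. It vanishes for $\pi^0$, so every coupling that represents $x$ is carried by $\Delta$. If $x=(x'+x'')/2$ in $\Omega(y)$, the mean of couplings representing $x'$ and $x''$ represents $x$. Both are then carried by $\Delta$. Hence $x'=x^h$ for some $h$, and \eqref{e:star} gives $x'=x$.
\end{proof}

\begin{prop}\label{p:baire}
There is a measure $\gamma$ as above such that $H(\gamma)\ne\{0\}$ and every $h\in H(\gamma)$ satisfies \eqref{e:star}.
\end{prop}

The idea of destroying circulations by passing to long pieces of covering graphs is taken from Kun's construction \cite{Kun}; see also Losert \cite{Losert}. Here one circulation has to survive. We achieve this by placing a small correcting mass far from the origin.

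\begin{proof}
Put $W(a,b)=(1+a^2)(1+b^2)$ and $\|\sigma\|_W=\int W\,d|\sigma|$. Call a signed measure $\sigma$ with $\|\sigma\|_W<\infty$ \emph{balanced} if it annihilates $f(a)q(b)$ and $q(a)f(b)$ for all $f\in C_b(\R)$ and all polynomials $q$ of degree at most two.

Let $\cX$ be the set of pairs $(\gamma_+,\gamma_-)$ of positive measures of finite $\|\cdot\|_W$-norm whose difference is balanced. With the topology of weak convergence of $W\gamma_\pm$, it is a Polish space. Write $\gamma=\gamma_++\gamma_-$ and $\sigma=\gamma_+-\gamma_-$.

The condition $\sigma\ne0$ is open. It can be met, by the tensor square of $\delta_0-3\delta_1+3\delta_2-\delta_3$. The condition that all atoms of the marginals of $\gamma$ have mass less than $1/k$ is also open. It is dense, since convolution with the uniform measure on a small square preserves balance.

Let $c$ be one of the functions $f_0(b)a^j$ or $f_0(a)b^j$, where $j=1,2$ and $f_0$ runs through a countable dense subset of $C_0(\R)$. For $\varepsilon>0$ consider the open set
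\[
U(c,\varepsilon)=\Big\{(\gamma_+,\gamma_-)\in\cX:\ \int|c-u(a)-v(b)|\,d\gamma<\varepsilon\text{ for some }u,v\in C_b(\R)\Big\}.
\]
It suffices to show that these sets are dense. Indeed, Baire's theorem then gives a pair with $\sigma\ne0$ and atomless marginals that lies in every $U(c,1/k)$. After normalisation, $0\ne d\sigma/d\gamma\in H(\gamma)$. Every $h\in H(\gamma)$ annihilates the functions $u(a)+v(b)$, hence every $c$, and this is \eqref{e:star}.

\emph{Step 1. Finitely supported pairs are dense.}
For a measure $\kappa$ on $\R$, let $P_r\kappa$ be the signed measure on $\{-r,0,r\}$ with the same moments of orders $0,1,2$. Put $P=P_1$. A measure $\sigma$ is balanced exactly when $(P\otimes I)\sigma=(I\otimes P)\sigma=0$. For any $\sigma$, the measure $((I-P)\otimes(I-P))\sigma$ is balanced, and its $\|\cdot\|_W$-distance from $\sigma$ is at most a constant times
\[
\beta(\sigma)=\|(P\otimes I)\sigma\|_W+\|(I\otimes P)\sigma\|_W .
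\]
So any finitely supported pair can be \emph{corrected} to a finitely supported element of $\cX$, by adding positive measures of norm $O(\beta(\sigma))$.

Choose Borel maps $\psi_k\colon\R\to\R$ with finite range such that $|\psi_k(t)|\le|t|$ and $\psi_k(t)\to t$. The images of a pair in $\cX$ under $\psi_k\times\psi_k$ converge to that pair. For these images, $\beta$ is at most a constant times
\[
\sum_{j=1}^2\int\Big((1+a^2)|\psi_k(b)^j-b^j|+(1+b^2)|\psi_k(a)^j-a^j|\Big)\,d|\sigma|,
\]
which tends to zero by dominated convergence. Correcting the images completes the step.

\emph{Step 2. Adding heights.}
Fix a finitely supported pair in $\cX$. By symmetry, take $c=f_0(b)a^j$. We construct finitely supported positive measures $\tilde\gamma_\pm$ in four variables $(a,\xi,b,\eta)$ such that:
\begin{enumerate}[(1)]
\item their projections to $(a,b)$ are as close to $\gamma_\pm$ as we wish;
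\item $\tilde\gamma_+-\tilde\gamma_-$ annihilates $f(a,\xi)q(b)$ and $q(a)f(b,\eta)$ for bounded Borel $f$ and $\deg q\le2$;
\item $\int|c(a,b)+\xi-\eta|\,d(\tilde\gamma_++\tilde\gamma_-)<\varepsilon$.
\end{enumerate}

Since $\sigma$ is balanced, the $b$-marginal of $c\sigma$ is zero. Also $P_r\delta_a\to\delta_0$ in total variation as $r\to\infty$. We can therefore fix $r$ so large that $\rho=(P_r\otimes I)(c\sigma)$ satisfies $|\rho|(\R^2)<\varepsilon/2$.

Choose $C>0$ with $|c|\le C$ on $\supp\gamma$, and let $L>4C$. Put $\chi(t)=0$ for $t<C$, $\chi(t)=L$ for $t>L-C$, and $\chi(t)=t$ otherwise. Start from the images of $\gamma_\pm\otimes L^{-1}1_{[0,L]}\,d\xi$ under
\[
(a,b,\xi)\mapsto\big(a,\xi,b,\chi(\xi+c(a,b))\big).
\]
Their difference annihilates $f(a,\xi)q(b)$. Its integral against $q(a)f(b,\eta)$ is
\begin{multline*}
\frac1L\int q(a)\Big((C-c)f(b,0)+\int_C^{L-C}f(b,t)\,dt+(C+c)f(b,L)\Big)\,d\sigma\\
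=\frac1L\int q(a)\big(f(b,L)-f(b,0)\big)\,c\,d\sigma
=\frac1L\int q(a)\big(f(b,L)-f(b,0)\big)\,d\rho .
\end{multline*}
Now take the signed measure consisting of $\rho/L$ at heights $(\xi,\eta)=(0,0)$ and $-\rho/L$ at heights $(0,L)$. It annihilates $f(a,\xi)q(b)$ and cancels the last expression. Add its positive and negative parts to the two images. Then (2) holds, and the projections are $\gamma_\pm+|\rho|/L$. The integral in (3) is at most
\[
\frac{4C^2\gamma(\R^2)}L+|\rho|(\R^2)+\frac2L\int|c|\,d|\rho| .
\]
So (1) and (3) hold for large $L$. Finally, round $\xi$ and $\eta$ down to a fine grid. This makes the supports finite and preserves (1)--(3).

\emph{Step 3. Returning to the plane.}
Let $\gamma_\pm^t$ be the images of $\tilde\gamma_\pm$ under $(a,\xi,b,\eta)\mapsto(a+t\xi,b+t\eta)$. For small $t>0$, the maps $(a,\xi)\mapsto a+t\xi$ and $(b,\eta)\mapsto b+t\eta$ are injective on the finite sets involved. Hence there are continuous $u_t,v_t$, bounded by $L$, with $u_t(a+t\xi)=-\xi$ and $v_t(b+t\eta)=\eta$ on these sets.

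As $t\to0$, the measures $\gamma^t_\pm$ tend to the projections in (1), and $\int|c-u_t-v_t|\,d(\gamma^t_++\gamma^t_-)$ tends to the integral in (3). By (2), $\beta(\gamma_+^t-\gamma_-^t)=O(t)$. Moreover $|c-u_t-v_t|$ is bounded by a fixed multiple of $W$. For small $t$, the corrected pair therefore lies in $U(c,\varepsilon)$ and is as close to $(\gamma_+,\gamma_-)$ as we wish.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) ``$\Rightarrow$''. Let $x$ be extreme. The map $b\mapsto b(x)$ embeds $\Omega_\mu$ affinely in $\Omega(y)$ and sends $\id$ to $x$. So (R) holds by Lemma \ref{l:R}.

To prove (M), let $q\le p$ be a projection commuting with $\cA$, and put $r=q-E_\cA(q)$. Then $r=r^*=rp$ and $\|r\|_\infty\le1$. Take a martingale coupling $\pi$ with $\pi_s\ne\delta_s$ almost everywhere on $N$, and write $k_F(s)=\int F(s,z)\,d\pi_s(z)$. Fix $j$ and put
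\[
h(s,z)=\frac12\Big(\tanh z_j-\int\tanh w_j\,d\pi_s(w)\Big),\qquad T_\pm(f)=k_f(x)\pm r\,k_{hf}(x).
\]
These maps are positive, because $|h|\le1$ and $r$ commutes with $\cA$. They are unital because $k_h=0$, and trace preserving because $E_\cA(r)=0$.

The midpoint of $T_+(z)$ and $T_-(z)$ is $x$. Extremality gives $r\,c_j(x)=0$, where $c_j(s)$ is the covariance of $\tanh z_j$ and $z_j$ under $\pi_s$. This covariance is nonnegative, and it vanishes only if $z_j$ is $\pi_s$-almost surely constant. Hence $\sum_jc_j>0$ almost everywhere on $N$, and so $r=rp=0$. Thus $q\in\cA p$, which proves (M).

``$\Leftarrow$''. Let $x=(T(z)+T'(z))/2$ with $T,T'\in\DS(\nu,\cM)$. Applying $E_\cA$ and Lemma \ref{l:R}, we obtain $E_\cA T(z)=x$. So $\pi^T$ is a martingale coupling. By Lemma \ref{l:range}, $T(z)=E_\cA T(z)=x$.

(ii) Assume (U). If $\id=(b_{\pi'}+b_{\pi''})/2$, then $(\pi'+\pi'')/2$ is the martingale coupling. It is extreme, so $\pi'=\pi''$. Now (R) follows from Lemma \ref{l:R}.

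Assume (R). Consider the countably many functions $g=1_S\,e_j$, where $S$ is a rational box and $e_j$ is a coordinate vector. By \eqref{e:cert}, choose defects $D_{g,k}$, $k\ge1$, with finite total cost, such that
\[
|g(s)\cdot z-u_{g,k}(s)-v_{g,k}(z)|\le D_{g,k}(s,z).
\]
Let $\Gamma$ be the contact set of this whole family, and suppose that it has a cycle $(s_i,z_i)$. The terms $u_{g,k}$ and $v_{g,k}$ cancel in the alternating sum around the cycle. Hence
\[
\Big|\sum_ig(s_i)\cdot(z_i-z_{i+1})\Big|\le\sum_i\big(D_{g,k}(s_i,z_i)+D_{g,k}(s_i,z_{i+1})\big)\longrightarrow0\quad(k\to\infty).
\]
Choosing a box that contains $s_1$ and no other $s_i$, we get $z_1=z_2$, a contradiction. So (F) holds.

(iii) Let the contact set $\Gamma$ be a forest. It carries every martingale coupling, and hence every coupling that occurs in a convex decomposition of one. By Propositions \ref{p:plane} and \ref{p:ac}, all these couplings coincide. This is (U).
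\end{proof}

Corollary \ref{c:complex} is the case of commutative $\cM$ and $n=2$, in which (M) says that $\cA p=\cM p$.

\begin{rmk}\label{r:one}
Let $n=1$, and let $\pi^\downarrow$ be the joint law of $(\lambda(x),\lambda(y))$ on $(0,1)$. By right-continuity of spectral scales, the condition of \cite{DHS} says the following: $\pi^\downarrow$ is a martingale coupling, and $\{s:\pi^\downarrow_s\ne\delta_s\}$ consists, up to a null set, of points $s$ for which $E^x\{s\}$ is an atom of $\cM$.

Assume (F) and (M). For almost every $s$, the section $\Gamma_s$ is an interval containing $s$, and by Lemma \ref{l:contact} these intervals meet only at common endpoints. So the martingale coupling is monotone and equals $\pi^\downarrow$. Only countably many of the intervals are nondegenerate, so $N$ is essentially countable, and (M) becomes the condition on atoms.

Conversely, assume the condition of \cite{DHS}. By the strict rearrangement inequality, $\pi^\downarrow$ is the unique maximiser of $\int z\arctan s\,d\pi$ on $\Pi(\mu,\nu)$. All martingale couplings give the same value, so (U) holds, and the condition on atoms gives (M). Thus Theorem \ref{t:main} contains \cite[Theorem 1.1]{DHS}.
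\end{rmk}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
``$\Leftarrow$''. If $x=(T'(z)+T''(z))/2$, then $(T'+T'')/2=T$ by uniqueness. So $T'=T''$ by extremality of $T$.

``$\Rightarrow$''. Let $x$ be extreme, and let $T\in\DS(\nu,\cM)$ be any map with $T(z)=x$. Let $\mathcal H$ be the set of linear maps $S\colon L_\infty(\nu)\to\cM$ such that $S(1)=0$, $\tau\circ S=0$ and, for some $C>0$,
\[
-C\,T(f)\le S(f)\le C\,T(f)\qquad\text{for all }f\ge0 .
\]
For such $S$, the maps $T\pm S/C$ are doubly stochastic. Extremality of $x$ gives $S(z_j)=0$ for every $j$.

Put $S_j(f)=S(z_jf)$. Then $S_j(1)=0$ and $\tau\circ S_j=0$. Splitting $z_j$ into its positive and negative parts, we get
\[
\pm S_j(f)\le C\,T(|z_j|f)\le C\|y_j\|_\infty T(f),\qquad f\ge0 .
\]
So $S_j\in\mathcal H$. By induction on the degree, every $S\in\mathcal H$ vanishes on all polynomials. These are weak$^*$ dense in $L_\infty(\nu)$ and $S$ is normal, so $\mathcal H=\{0\}$.

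If $T=(T'+T'')/2$ in $\DS(\nu,\cM)$, then $T'-T\in\mathcal H$. Hence every map that represents $x$ is extreme. The mean of two such maps also represents $x$, so there is only one.

This argument applies equally to $\DS(\nu,\cA)\cong\Pi(\mu,\nu)$ and $\Omega_\mu$. With Lemma \ref{l:R}, it shows that (R) implies (U) for bounded $y$. The last assertion now follows from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
It suffices to treat $n=3$. For larger $n$, append zero coordinates, and in (i) add $\sum_{j>3}|z_j|$ to the defect. We use the notation of Lemma \ref{l:saddle}.

(i) Fix an irrational $\alpha\in(0,1)$. Let $a$ be uniform on $[0,1)$, let $\epsilon\in\{0,1\}$ be an independent fair coin, and let $\gamma$ be the law of $(a,b)$, where $b=a+\epsilon\alpha\bmod1$. The function $h=(-1)^\epsilon$ lies in $H(\gamma)$, and $\E[hb\mid a]\ne0$. So $x$ is not extreme.

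Let $X_0=\big([0,1)\setminus(\mathbb Z+\alpha\mathbb Z)\big)\times\{1,2\}$. For $\omega=(t,j)\in X_0$, exactly two points $w\in\supp\nu$ have $w_j=t$. Let $K_\omega$ be the segment joining them; its midpoint is $x(\omega)$. The $j$-th coordinate of $x(\omega)$ is $t$. Moreover, $x(\omega)$ lies strictly above the surface $\iota(\R^2)$ if $j=1$, and strictly below it if $j=2$. Hence $x$ is injective on $X_0$, and (M) holds.

Let $\varphi$ be the supremum of all $3$-Lipschitz affine functions that are at most $z_2^2$ on $\supp\nu$. By \eqref{e:square}, these include $0$ and every $\ell_\omega$, $\omega\in X_0$, since $|\nabla\ell_\omega|\le\sqrt5$. Put
\[
D(x(\omega),z)=\varphi(z)-\ell_\omega(z)\quad(\omega\in X_0),\qquad D(s,z)=\varphi(z)+1\quad(s\notin x(X_0)).
\]
This is a defect. The function $D(x(\omega),\cdot)$ vanishes at the endpoints of $K_\omega$, hence on $K_\omega$. In particular $\cost(D)=0$.

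If $z\notin K_\omega$, choose an affine function $A$ that is positive at $z$ and negative on $K_\omega$. By compactness, $\delta A(w)\le(w_j-t)^2$ on $\supp\nu$ for small $\delta>0$. So $\ell_\omega+\delta A\le\varphi$ for small $\delta$, and $D(x(\omega),z)>0$.

The nonempty sections of the contact set given by $D_k=D$ are therefore the segments $K_\omega$. They are distinct, so by Lemma \ref{l:contact} they meet only at endpoints. They are joined in the order
\[
\dots,\ (t,2),\ (t,1),\ (t+\alpha,2),\ (t+\alpha,1),\ \dots,
\]
with addition modulo $1$. As $\alpha$ is irrational, there is no cycle, and (F) holds.

(ii) Take $\gamma$ from Proposition \ref{p:baire}. By Lemma \ref{l:saddle}, $x$ is extreme and is represented by two different doubly stochastic maps. By Theorem \ref{t:main}(i) and Lemma \ref{l:range}, both take values in $\cA$. They therefore give different martingale couplings.
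\end{proof}

\begin{rmk}
Let $\gamma$ be any doubly stochastic measure on $[0,1]^2$. By Lemma \ref{l:saddle} and Theorem \ref{t:bdd}, the associated $x$ is extreme in $\Omega(y)$ exactly when $H(\gamma)=\{0\}$, that is, when $\gamma$ is an extreme doubly stochastic measure. So Luxemburg's problem for three bounded real functions contains the problem of describing all extreme doubly stochastic measures. This explains why a condition such as (U) appears in Theorem \ref{t:bdd}.
\end{rmk}

\end{document}
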